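\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PCont}{\mathcal{P}\mathrm{Cont}_0(\Sigma,\xi)}
\newcommand{\UCont}{\widetilde{\mathrm{Cont}}_0(\Sigma,\xi)}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\RFH}{\mathrm{RFH}}

\begin{document}

\title[Orderability and Hamiltonian loops]{Orderability, Hamiltonian loops, and the theorem of Albers and Merry}
\author{Claude}
\date{Autonomous unpublished manuscript}

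\begin{abstract}
Albers and Merry attached monotone, homotopy invariant numbers to the contact isotopies of any contact manifold that has a Liouville filling with non-zero Rabinowitz Floer homology. We give a short proof of their theorem which uses no Floer theory for contactomorphisms. The new step is elementary: a positive contractible loop on the boundary yields a Hamiltonian loop that is positive on the whole filling, skeleton included. A comparison of actions then shows that symplectic homology vanishes. The same step shows that every Liouville filling of a non-orderable contact manifold is stably displaceable.
\end{abstract}

\maketitle

\section{Introduction and Results}

Let $(\Sigma,\xi)$ be a closed connected contact manifold, with a contact form $\alpha$ whose Reeb flow we call $\theta^t$. We write $\PCont$ for the space of smooth contact isotopies $\varphi=\{\varphi_t\}_{0\le t\le1}$ with $\varphi_0=\id$, and $\varphi\sim\psi$ for homotopy relative to the endpoints. The quotient by $\sim$ is the universal cover $\UCont$. The contact Hamiltonian $h_t$ of $\varphi$ is given by $h_t\circ\varphi_t=\alpha(\partial_t\varphi_t)$. We call $\varphi$ \emph{positive} if $h>0$, and a \emph{contractible loop} if $\varphi\sim\id$. Our subject is the main theorem of Albers and Merry \cite[Theorem 1.1]{AM}, which has the following hypothesis.

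\begin{description}
\item[Assumption (A)] There is a Liouville filling $W$ of $(\Sigma,\xi)$ with $\RFH_*(\Sigma,W)\neq0$.
\end{description}

Here $\RFH$ is Rabinowitz Floer homology over $\Z_2$, and $W$ is the completion of a Liouville domain $W_1$ bounded by $\Sigma$.

\begin{Thm}[Albers--Merry]\label{thm:main}
Under Assumption \textbf{\emph{(A)}}, to each non-zero $Z\in\RFH_*(\Sigma,W)$ one can assign a function $c(\cdot,Z):\PCont\to\R$ such that:
\begin{enumerate}
\item $c(\varphi,Z)$ depends only on the class of $\varphi$ in $\UCont$;
\item $c(t\mapsto\theta^{tT},Z)=c(\id,Z)-T$ for all $T\in\R$;
\item $c(\cdot,Z)$ is continuous in the $C^2$-topology;
\item $c(\varphi,Z)\le c(\psi,Z)$ whenever the contact Hamiltonians $h$ of $\varphi$ and $k$ of $\psi$ satisfy $h\ge k$ on $[0,1]\times\Sigma$.
\end{enumerate}
\end{Thm}

Our proof moves the problem from $\Sigma$ into $W$ before any Floer theory is used. Set $S^1=\R/\Z$.

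\begin{Def}
A \emph{normalized loop} in $W$ is a smooth function $L:S^1\times W\to\R$ such that, outside a compact subset of $W$, $L$ is a function of $t$ alone with mean zero, and such that the Hamiltonian flow $\ell_t$ of $L$ satisfies $\ell_1=\id$.
\end{Def}

The next result is the new ingredient. Its proof needs only a cutoff and the formula for the Hamiltonian of a composition.

\begin{Thm}\label{thm:loop}
Assume that $(\Sigma,\xi)$ has a positive contractible loop. Then for every Liouville filling $W$ and every compact $Q\subset W$ there is a normalized loop $L$ with $L>0$ on $S^1\times Q$. It can be joined to $0$ by a smooth family of normalized loops.
\end{Thm}

\begin{Prop}\label{prop:vanishing}
If some normalized loop is positive on $S^1\times W_1$, then the symplectic homology $\SH_*(W)$ is zero.
\end{Prop}

\begin{Cor}\label{cor:orderable}
Under Assumption \textbf{\emph{(A)}} there is no positive contractible loop. Equivalently \cite[Criterion 1.2.C]{EP}, $\UCont$ is orderable.
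\end{Cor}

\begin{proof}
Such a loop would give $\SH_*(W)=0$, by Theorem \ref{thm:loop} and Proposition \ref{prop:vanishing}. Then $\RFH_*(\Sigma,W)=0$ by the exact sequence of Cieliebak, Frauenfelder and Oancea, see Theorem \ref{thm:CFO}.
\end{proof}

Theorem \ref{thm:loop} is proved in Section \ref{sec:loops} and Proposition \ref{prop:vanishing} in Section \ref{sec:vanishing}. In Section \ref{sec:invariant} we deduce Theorem \ref{thm:main} from Corollary \ref{cor:orderable} in a few lines, by comparing a path with the Reeb flow.

\begin{Rmk}[Earlier proofs]
Albers and Merry use a filtered Rabinowitz Floer complex for each non-degenerate contact isotopy. They need estimates for the continuation maps between these complexes, approximation by non-degenerate paths, and the fact that the spectrum is nowhere dense.

Later proofs of orderability start from $\SH_*(W)\ne0$. Chantraine, Colin and Dimitroglou Rizell \cite{CCD} use Floer theory for Legendrians. Cant \cite{Cant} and Djordjevi\'c, Uljarevi\'c and Zhang \cite{DUZ} construct persistence modules for contact isotopies. The most direct argument we know, and the closest to ours, is that of Cant, Hedicke and Kilgore \cite{CHK}, which also covers more general loops and fillings. Combined with \cite{CFO} and \cite{AA} it gives Theorem \ref{thm:main}. It requires Floer homology for Hamiltonians that are arbitrary contact Hamiltonians at infinity (see \cite{MU} for the maximum principle), naturality isomorphisms for loops, and a nilpotency argument with the pair-of-pants product.

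Theorem \ref{thm:loop} replaces all three. What remains is the definition of symplectic homology by Hamiltonians that are linear at infinity, and no Floer complex has to be computed. Like the later proofs, and unlike \cite{AM}, we need \cite{CFO} to pass from Assumption \textbf{(A)} to $\SH_*(W)\neq0$. That result says nothing about contactomorphisms, and this is its only use.
\end{Rmk}

\begin{Rmk}[Borrowed ideas]
Up to sign, the function $c$ of Section \ref{sec:invariant} is the order selector $c_-^\alpha$ of Allais and Arlove \cite{AA}, see also \cite{FPR,Nak}. The deduction in that section is known from their work and is included for completeness. Extending a contractible loop over the filling goes back at least to \cite{EKP}. Spreading positivity by conjugation was done on $\Sigma$ by Eliashberg and Polterovich \cite{EP}. The way we do it in $W$ resembles Chekanov's arguments on degenerate Hofer metrics \cite{Che}. Composing Floer data with a loop is an idea of Seidel \cite{Sei97}, used in the present context in \cite{Ulj,MU,CHK}.
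\end{Rmk}

\begin{Rmk}[Scope]
We prove Theorem \ref{thm:main} as stated, for every contact form, and with $C^1$ in place of $C^2$. One function serves for all $Z$, and it is the largest one with properties (1)--(4) that vanishes at the identity (Remark \ref{rmk:extremal}). The particular numbers constructed in \cite{AM} are in addition, up to sign, time-shifts of translated points. That property is not part of Theorem \ref{thm:main}, and we do not claim it for our function.
\end{Rmk}

Theorem \ref{thm:loop} also has a geometric consequence, which we have not found in the literature. It is proved in Appendix \ref{app} and is not needed for Theorem \ref{thm:main}.

\begin{Cor}\label{cor:stable}
Let $W$ be a Liouville filling of a contact manifold with a positive contractible loop. For every compact $Q\subset W$, the product of $Q$ with the zero section can be displaced from itself by a compactly supported Hamiltonian isotopy of $W\times T^*S^1$.
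\end{Cor}

\begin{Ex}
If $\Lambda\subset W$ is a closed exact Lagrangian, then so is $\Lambda\times S^1\subset W\times T^*S^1$, and the latter is not displaceable by Gromov's theorem \cite{Gro}. Hence $\UCont$ is orderable. In particular the orderability of all unit cotangent bundles, due to \cite{EKP,CN}, follows from Gromov's theorem and Corollary \ref{cor:stable} alone.
\end{Ex}

\section{Preliminaries}

\subsection{Contact isotopies}

Paths are multiplied pointwise, and no condition is imposed on their derivatives at $t=0,1$. Let $\psi$ and $q$ have contact Hamiltonians $k$ and $e$, and write $\psi_t^*\alpha=\rho_t\alpha$. By the chain rule, $\psi q$ has contact Hamiltonian
\begin{equation}\label{eq:contact product}
k_t+(\rho_te_t)\circ\psi_t^{-1}.
\end{equation}
Let $\mathcal C\subset\UCont$ be the set of classes that have a representative with non-negative Hamiltonian. It is closed under products by \eqref{eq:contact product}. It is closed under conjugation, because $\psi q\psi^{-1}$ is homotopic to $\{\psi_1q_t\psi_1^{-1}\}$, whose Hamiltonian is $(\rho_1e_t)\circ\psi_1^{-1}$. As in \cite{EP}, we therefore get a reflexive, transitive and bi-invariant relation by setting
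\[
\psi\preceq\varphi\quad:\Longleftrightarrow\quad\psi^{-1}\varphi\in\mathcal C .
\]
If $\varphi$ has Hamiltonian $h$, then \eqref{eq:contact product} with $q=\psi^{-1}\varphi$ shows that
\begin{equation}\label{eq:compare}
k\le h\quad\Longrightarrow\quad\psi\preceq\varphi .
\end{equation}
We use the symbol $\theta^T$ also for the class of the path $t\mapsto\theta^{tT}$, whose Hamiltonian is the constant $T$.

\begin{Lemma}\label{lem:large}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is a positive contractible loop.
\item[(b)] $\theta^T\preceq\id$ for some $T>0$.
\item[(c)] There are contractible loops with $\min h$ arbitrarily large.
\end{enumerate}
\end{Lemma}

\begin{proof}
If (a) holds, then \eqref{eq:compare} gives (b) with $T=\min h$. If (b) holds, then for each $N\in\N$ the class $\theta^{-NT}$ lies in $\mathcal C$. If $q$ is a non-negative representative of it, then $\{\theta^{tNT}q_t\}$ is a contractible loop with Hamiltonian at least $NT$. This gives (c), which clearly implies (a).
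\end{proof}

Condition (a) does not depend on the contact form. Passing to $f\alpha$ multiplies Hamiltonians by $f$, and if $f<0$ we run the loop backwards. Until Section \ref{sec:invariant} we may thus take $\alpha$ to be induced by the filling.

\subsection{Hamiltonian isotopies of the filling}

Let $\lambda$ be the Liouville form of $W$ and $\alpha=\lambda|_\Sigma$. The manifold $W$ is connected, since $\Sigma$ is connected and exactness excludes closed components. The Liouville flow identifies the symplectization $S\Sigma=\Sigma\times(0,\infty)$ with an open subset of $W$ on which $\lambda=r\alpha$. Its complement is the \emph{skeleton}. Setting $r=0$ there makes $r:W\to[0,\infty)$ continuous and proper. We put $W_R:=\{r\le R\}$.

Hamiltonian vector fields are defined by $\iota_{X_H}d\lambda=-dH$. A contact isotopy with Hamiltonian $h_t$ and $\varphi_t^*\alpha=\rho_t\alpha$ lifts to the isotopy $\Phi_t(x,r)=(\varphi_t(x),r/\rho_t(x))$ of $S\Sigma$, which is generated by $rh_t$.

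We need three standard formulae. First, if $F$ and $G$ generate $f_t$ and $g_t$, then $f_tg_t$ and $f_t^{-1}g_t$ are generated by
\begin{equation}\label{eq:product}
(F\#G)_t:=F_t+G_t\circ f_t^{-1}\qquad\text{and}\qquad(G_t-F_t)\circ f_t .
\end{equation}
Second, suppose that $\ell_{0,t}=\id$ and $\partial_s\ell_{s,t}=X_{G_{s,t}}\circ\ell_{s,t}$. Then $t\mapsto\ell_{1,t}$ is generated by the function $L_t$ given by
\begin{equation}\label{eq:variation}
L_t\circ\ell_{1,t}=\int_0^1(\partial_tG_{s,t})\circ\ell_{s,t}\,ds .
\end{equation}
This follows by integrating $\partial_s\big((D\ell)^{-1}\partial_t\ell\big)=\ell^*X_{\partial_tG}=X_{(\partial_tG)\circ\ell}$ over $s$. Third, Cartan's formula shows that the flow $\phi_H^t$ of $H$ satisfies
\begin{equation}\label{eq:action}
(\phi_H^t)^*\lambda-\lambda=dS_H^t,\qquad
S_H^t:=\int_0^t\big(\lambda(X_{H_\tau})-H_\tau\big)\circ\phi_H^\tau\,d\tau .
\end{equation}
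If $\phi_H^1(x)=x$, then $S^1_H(x)$ is the \emph{action} of the periodic orbit through $x$.

\subsection{Symplectic homology}

This subsection lists all the Floer theory that we use. Call $H\in C^\infty(S^1\times W)$ \emph{admissible} if its $1$-periodic orbits are non-degenerate and $H_t=\mu r+b(t)$ outside a compact set, where the \emph{slope} $\mu>0$ is not the period of a closed Reeb orbit. One usually takes $b$ constant, but a function of $t$ alone does not enter Floer's equation. The Floer homology $\HF_*(H)$ is the homology of a complex generated over $\Z_2$ by the finitely many $1$-periodic orbits of $H$. The following facts belong to its construction, see \cite{Vit}, \cite[Section 3]{Sei08} and \cite[Section 2]{CFO}.

\begin{enumerate}
\item[(F1)] If the slope of $H$ is at most that of $K$, there is a continuation map $\HF_*(H)\to\HF_*(K)$. These maps are compatible with composition.
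\item[(F2)] If $H\le K$, the continuation map is induced by a chain map that sends each orbit to a sum of orbits of no larger action.
\end{enumerate}

The symplectic homology $\SH_*(W)$ is the direct limit of the groups $\HF_*(H)$ over the admissible $H$ that are negative on $S^1\times W_1$, ordered by $\le$. Symplectic cohomology $\SH^*(W)$ is its dual.

\begin{Thm}[{\cite[Theorems 1.2 and 1.5]{CFO}, see also \cite[Theorem 13.3]{Rit}}]\label{thm:CFO}
There is an exact sequence
\[
\cdots\to\SH_*(W)\to\RFH_*(\Sigma,W)\to\SH^{1-*}(W)\to\cdots .
\]
In particular, $\SH_*(W)=0$ implies $\RFH_*(\Sigma,W)=0$.
\end{Thm}

The sequence splits according to free homotopy classes of loops in $W$. So it does not matter whether $\RFH$ is built from all loops or, as in \cite{AM}, from contractible ones. Gradings play no role below.

\section{Positive loops in the filling}\label{sec:loops}

In this section we assume that $(\Sigma,\xi)$ has a positive contractible loop, and we prove Theorem \ref{thm:loop}. Let $\mathcal L$ be the set of all $L\in C_c^\infty([0,1]\times W)$ that generate a contractible loop of compactly supported Hamiltonian diffeomorphisms.

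\begin{Def}
A function $F\in C_c^\infty([0,1]\times W)$ is \emph{dominated} if for every compact $Q\subset W$ and every $\varepsilon>0$ there is $L\in\mathcal L$ with
\[
L\ge F-\varepsilon\quad\text{on }[0,1]\times Q .
\]
\end{Def}

We show that functions supported away from the skeleton are dominated, and that domination survives conjugation and composition. Since Hamiltonian diffeomorphisms need not preserve the skeleton, this reaches all of $W$.

\begin{Lemma}\label{lem:cutoff}
Every $F\in C_c^\infty(S\Sigma)$ is dominated.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:large} there is a contractible loop $\varphi$ whose Hamiltonian satisfies $rh_t\ge F$ on $S\Sigma$. Choose a homotopy $\varphi_{s,t}$ with $\varphi_{1,t}=\varphi_t$ and $\varphi_{0,t}=\varphi_{s,0}=\varphi_{s,1}=\id$. Let $\Phi_{s,t}$ be its lift to $S\Sigma$, and let $g_{s,t}$ be the contact Hamiltonian of $s\mapsto\varphi_{s,t}$. Then $g_{s,0}=g_{s,1}=0$. By compactness there is $D\geq1$ such that, along any curve $s\mapsto\Phi_{s,t}(z)$, the ratio of any two values of $r$ is at most $D$.

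Given $Q$ and $\varepsilon$, choose $0<\delta<R$ with
\[
Q\subset W_R,\qquad F|_{W_\delta}=0,\qquad\delta\max|\partial_tg|\le\varepsilon .
\]
Let $\beta:(0,\infty)\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $[\delta/D,DR]$. For each $t$ let $s\mapsto\ell_{s,t}$ be the flow on $W$ of $G_{s,t}:=\beta(r)\,r\,g_{s,t}$. We have $\ell_{0,t}=\ell_{s,0}=\ell_{s,1}=\id$, so the function $L$ defined by \eqref{eq:variation} belongs to $\mathcal L$.

Fix $t\in[0,1]$ and $y\in Q$, and let $\gamma(s)=\ell_{s,t}(\ell_{1,t}^{-1}(y))$ be the trajectory ending at $y$. Then
\begin{equation}\label{eq:L}
L_t(y)=\int_0^1\big(\beta(r)\,r\,\partial_tg_{s,t}\big)(\gamma(s))\,ds .
\end{equation}

Suppose that $\gamma(s_0)\in\{\delta\le r\le R\}$ for some $s_0$. The trajectory of $s\mapsto\Phi_{s,t}$ passing through this point at time $s_0$ stays in $\{\delta/D\le r\le DR\}$, where $\beta=1$. It therefore equals $\gamma$. So \eqref{eq:L} is also the value at $y$ of the Hamiltonian that \eqref{eq:variation} assigns to $t\mapsto\Phi_{1,t}$. That Hamiltonian is $rh_t$, since the two differ by a constant and both are homogeneous of degree one in $r$. Hence $L_t(y)=(rh_t)(y)\ge F(y)$.

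Otherwise $\gamma$ stays in $W_\delta$, because it ends in $W_R$. Then $F(y)=0$, and \eqref{eq:L} gives $L_t(y)\ge-\varepsilon$.
\end{proof}

\begin{Lemma}\label{lem:product}
If $F$ and $G$ are dominated, then so are $F\#G$ and $F\circ\phi$, for any compactly supported Hamiltonian diffeomorphism $\phi$.
\end{Lemma}

\begin{proof}
If $L\in\mathcal L$ generates $\ell_t$, then $L\circ\phi$ generates $\phi^{-1}\ell_t\phi$ and so lies in $\mathcal L$. This proves the claim about $F\circ\phi$.

Let $f_t$ be the flow of $F$, and let $A,B\in\mathcal L$ generate $a_t,b_t$. The path $(f_tb_t)(f_t^{-1}a_t)$ is a loop, and contracting $a$ and $b$ contracts it. By \eqref{eq:product} its Hamiltonian is
\[
L_t=F_t+B_t\circ f_t^{-1}+(A_t-F_t)\circ f_tb_t^{-1}f_t^{-1}.
\]
Given $Q$ and $\varepsilon$, first choose $B$ with $B\ge G-\varepsilon/2$ on the compact set $\bigcup_tf_t^{-1}(Q)$. Then choose $A$ with $A\ge F-\varepsilon/2$ on the compact set $\bigcup_tf_tb_t^{-1}f_t^{-1}(Q)$. With these choices $L\ge F\#G-\varepsilon$ on $[0,1]\times Q$.
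\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loop}]
As $W$ is connected, any $x\in W$ can be moved into $S\Sigma$ by a compactly supported Hamiltonian diffeomorphism. By the two lemmas there is thus a time-independent dominated function $F\ge0$ with $F(x)>0$. Choose finitely many such functions $F^1,\dots,F^p$ so that the sets $\{F^i>0\}$ cover $Q$. By Lemma \ref{lem:product} the function
\[
P:=F^1\#\big(F^2\#(\cdots\#F^p)\big)
\]
is dominated.

We claim that $P>0$ on $[0,1]\times Q$. Let $F\ge0$ be time-independent and let $G\ge0$. Then $F\#G\ge F$. If $F(x)=0$, then $x$ is a minimum of $F$ and is fixed by its flow, so $(F\#G)_t(x)=G_t(x)$. Thus $F\#G$ is non-negative, and it is positive wherever $F$ or $G$ is. The claim follows by induction.

Taking $\varepsilon$ small, we obtain $L'\in\mathcal L$ and $m>0$ with $L'\ge m$ on $[0,1]\times Q$. It remains to make $L'$ periodic in time. Let $\chi:[0,1]\to[0,1]$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ near $1$. Then
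\begin{equation}\label{eq:periodic}
L_t:=\dot\chi(t)\big(L'_{\chi(t)}-m\big)+m
\end{equation}
is smooth on $S^1\times W$ and at least $m$ on $S^1\times Q$. It generates a reparametrization of the loop of $L'$. Outside a compact set it equals $m(1-\dot\chi)$, which has mean zero. So $L$ is a normalized loop. To join it to $0$, replace $m$ in \eqref{eq:periodic} by $sm$, and $L'$ by the Hamiltonians $L'^{\,s}$ of a contraction, where $L'^{\,0}=0$ and $L'^{\,1}=L'$.
\end{proof}

\section{Vanishing of symplectic homology}\label{sec:vanishing}

Running a positive loop backwards many times lowers a Hamiltonian on $W_1$ as far as we like, without changing its actions. This lets us factor a continuation map through one that vanishes on the chain level.

\begin{proof}[Proof of Proposition \ref{prop:vanishing}]
Let $L$ be a normalized loop with $L\ge m>0$ on $S^1\times W_1$. Its flow $\ell_t$ is $1$-periodic in $t\in\R$. Let $H$ be admissible and negative on $S^1\times W_1$. It suffices to find $K\geq H$ of the same kind for which $\HF_*(H)\to\HF_*(K)$ is zero.

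\textbf{Step 1.} \emph{There is an admissible $H'$, with the same slope as $H$ and negative on $S^1\times W_1$, all of whose orbits have negative action.}

Fix $C$ larger than the actions of all $1$-periodic orbits of $H$. For $N\in\N$ set
\[
H'_t:=C-NL_{-Nt}+H_t\circ\ell_{-Nt}^{-1}.
\]
On $W_1$ we have $H'\le C-Nm+M$, where $M$ is the maximum of $H$ over $S^1\times\bigcup_\tau\ell_\tau^{-1}(W_1)$. We choose $N$ so large that this bound is negative.

By \eqref{eq:product} the flow of $H'$ is $\ell_{-Nt}\phi_H^t$, so $\phi^1_{H'}=\phi^1_H$. Outside a compact set, $H'-H$ is a function of $t$ with mean $C$. Hence $H'$ is admissible and has the same slope as $H$. By \eqref{eq:action} the function $S^1_{H'}-S^1_H$ is constant. Where $r$ is large the two flows coincide and preserve $r$, so the constant is $-C$. The actions of $H'$ are therefore those of $H$ minus $C$, and they are negative.

\textbf{Step 2.} \emph{There is an admissible $K\ge\max\{H,H'\}$, negative on $S^1\times W_1$, all of whose orbits have positive action.}

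Here the usual cofinal Hamiltonians will do. Choose $\varepsilon>0$ with $H,H'<-\varepsilon$ on $W_{1+\varepsilon}$. Choose a number $\nu$ that is not a Reeb period and exceeds $\partial_rH$ and $\partial_rH'$ on $\{r\ge1\}$. Let $u:[0,\infty)\to\R$ be smooth and convex, with $u=-\varepsilon$ on $[0,1]$ and $u'=\nu$ on $[1+\varepsilon,\infty)$. Then $u(r)>\max\{H,H'\}$ everywhere. The $1$-periodic orbits of $u(r)$ lie in $W_{1+\varepsilon}$, and by convexity they have action
\[
ru'(r)-u(r)\ge-u(0)=\varepsilon .
\]
Let $K$ be a non-degenerate perturbation of $u(r)$ that agrees with it outside $W_{2+\varepsilon}$. If the perturbation is $C^2$-small, then the strict pointwise inequalities persist, and by the Arzel\`a--Ascoli theorem all actions remain positive.

\textbf{Step 3.} By (F2) the map $\HF_*(H')\to\HF_*(K)$ is zero. By (F1) the map $\HF_*(H)\to\HF_*(K)$ is the composition $\HF_*(H)\to\HF_*(H')\to\HF_*(K)$, so it is zero too.
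\end{proof}

Corollary \ref{cor:orderable} is now established.

\section{The invariant $c$}\label{sec:invariant}

From here on $\alpha$ is again an arbitrary contact form for $\xi$, and Assumption \textbf{(A)} is in force.

\begin{Def}
For $\varphi\in\UCont$ set
\[
c(\varphi):=\inf\{T\in\R\mid\theta^{-T}\preceq\varphi\}\in[-\infty,\infty].
\]
For a path $\varphi$ and a non-zero class $Z$, let $c(\varphi,Z)$ be the value of $c$ on the class of $\varphi$.
\end{Def}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (1) holds by definition. Since $\preceq$ is transitive and bi-invariant,
\begin{equation}\label{eq:formal}
\psi\preceq\varphi\ \Longrightarrow\ c(\varphi)\le c(\psi),\qquad\text{and}\qquad c(\varphi\theta^T)=c(\varphi)-T .
\end{equation}
Together with \eqref{eq:compare} this gives (2) and (4).

Clearly $c(\id)\le0$. If $c(\id)<0$, then $\theta^T\preceq\id$ for some $T>0$, which contradicts Lemma \ref{lem:large} and Corollary \ref{cor:orderable}. Hence $c(\id)=0$.

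Finally let $\varphi$ and $\psi$ have Hamiltonians $h$ and $k$. Write $\psi_t^*\alpha=\rho_t\alpha$ and set
\[
\eta:=\frac{\max|h-k|}{\min\rho},
\]
with both extrema taken over $[0,1]\times\Sigma$. By \eqref{eq:contact product} the paths $\{\psi_t\theta^{\pm t\eta}\}$ have Hamiltonians $k_t\pm\eta\,\rho_t\circ\psi_t^{-1}$, and $h_t$ lies between these two functions. So \eqref{eq:compare} and \eqref{eq:formal} give
\[
c(\psi)-\eta\le c(\varphi)\le c(\psi)+\eta .
\]
Taking $\psi=\id$ yields $|c(\varphi)|\le\max|h|$, so $c$ is real-valued. If $\psi$ is fixed and $\varphi\to\psi$ in $C^1([0,1]\times\Sigma,\Sigma)$, then $h\to k$ uniformly and $\eta\to0$. This proves (3).
\end{proof}

\begin{Rmk}\label{rmk:extremal}
Let $c'$ be any function satisfying (1), (2) and (4), for instance one of those constructed in \cite{AM}. If $\theta^{-T}\preceq\varphi$, then $\varphi$ has a representative with Hamiltonian at least $-T$, and so $c'(\varphi)\le c'(\id)+T$. Thus $c'-c'(\id)\le c$. This extremal property was noted in \cite{AA}.
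\end{Rmk}

\appendix

\section{Stable displacement}\label{app}

We apply the suspension construction, as used in \cite{Pol,EP}, to the loop of Theorem \ref{thm:loop}.

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $L^s$, $0\le s\le1$, be a smooth family of normalized loops with $L^0=0$ and $L^1>0$ on $S^1\times Q$. Denote their flows by $\ell^s_t$. On $W\times T^*S^1$, with the primitive $\hat\lambda=\lambda+p\,dt$, define
\[
\Psi_s(x,t,p):=\big(\ell^s_t(x),\,t,\,p-L^s_t(\ell^s_t(x))\big).
\]
By \eqref{eq:action}, the form $\Psi_s^*\hat\lambda-\hat\lambda$ is the differential of $(x,t,p)\mapsto S^t_{L^s}(x)$. This function is $1$-periodic in $t$, because $S^1_{L^s}$ is constant by \eqref{eq:action} and vanishes for large $r$ by the normalization. So $\Psi_s$ is a Hamiltonian isotopy starting at the identity.

A point of $\Psi_1(Q\times S^1\times\{0\})$ has the form $(y,t,-L^1_t(y))$. If $y\in Q$, its last coordinate is negative. Hence $\Psi_1$ displaces $Q\times S^1\times\{0\}$. Cutting off the generating Hamiltonian away from the trace of this compact set makes the isotopy compactly supported.
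\end{proof}

\begin{thebibliography}{CCD19}

\bibitem[AA23]{AA} S.~Allais and P.-A.~Arlove, \emph{Spectral selectors and contact orderability}, arXiv:2309.10578.

\bibitem[AM18]{AM} P.~Albers and W.~J.~Merry, \emph{Orderability, contact non-squeezing, and Rabinowitz Floer homology}, J. Symplectic Geom. \textbf{16} (2018); arXiv:1302.6576.

\bibitem[Can23]{Cant} D.~Cant, \emph{Shelukhin's Hofer distance and a symplectic cohomology barcode for contactomorphisms}, arXiv:2309.00529.

\bibitem[CCD19]{CCD} B.~Chantraine, V.~Colin, and G.~Dimitroglou Rizell, \emph{Positive Legendrian isotopies and Floer theory}, Ann. Inst. Fourier \textbf{69} (2019).

\bibitem[CFO10]{CFO} K.~Cieliebak, U.~Frauenfelder, and A.~Oancea, \emph{Rabinowitz Floer homology and symplectic homology}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{43} (2010); arXiv:0903.0768.

\bibitem[Che00]{Che} Yu.~Chekanov, \emph{Invariant Finsler metrics on the space of Lagrangian embeddings}, Math. Z. \textbf{234} (2000).

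\bibitem[CHK23]{CHK} D.~Cant, J.~Hedicke, and E.~Kilgore, \emph{Extensible positive loops and vanishing of symplectic cohomology}, arXiv:2311.18267.

\bibitem[CN10]{CN} V.~Chernov and S.~Nemirovski, \emph{Non-negative Legendrian isotopy in $ST^*M$}, Geom. Topol. \textbf{14} (2010).

\bibitem[DUZ25]{DUZ} D.~Djordjevi\'c, I.~Uljarevi\'c, and J.~Zhang, \emph{Quantitative contact Hamiltonian dynamics}, arXiv:2507.13234; see also arXiv:2309.00527.

\bibitem[EKP06]{EKP} Y.~Eliashberg, S.~S.~Kim, and L.~Polterovich, \emph{Geometry of contact transformations and domains: orderability versus squeezing}, Geom. Topol. \textbf{10} (2006).

\bibitem[EP00]{EP} Y.~Eliashberg and L.~Polterovich, \emph{Partially ordered groups and geometry of contact transformations}, Geom. Funct. Anal. \textbf{10} (2000).

\bibitem[FPR18]{FPR} M.~Fraser, L.~Polterovich, and D.~Rosen, \emph{On Sandon-type metrics for contactomorphism groups}, Ann. Math. Qu\'ebec \textbf{42} (2018).

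\bibitem[Gro85]{Gro} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem[MU19]{MU} W.~J.~Merry and I.~Uljarevi\'c, \emph{Maximum principles in symplectic homology}, Israel J. Math. \textbf{229} (2019).

\bibitem[Nak23]{Nak} L.~Nakamura, \emph{A new metric on the contactomorphism group of orderable contact manifolds}, preprint, 2023.

\bibitem[Pol01]{Pol} L.~Polterovich, \emph{The geometry of the group of symplectic diffeomorphisms}, Birkh\"auser, 2001.

\bibitem[Rit13]{Rit} A.~F.~Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013).

\bibitem[Sei97]{Sei97} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem[Sei08]{Sei08} P.~Seidel, \emph{A biased view of symplectic cohomology}, Current Developments in Mathematics 2006, International Press, 2008.

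\bibitem[Ulj17]{Ulj} I.~Uljarevi\'c, \emph{Floer homology of automorphisms of Liouville domains}, J. Symplectic Geom. \textbf{15} (2017).

\bibitem[Vit99]{Vit} C.~Viterbo, \emph{Functors and computations in Floer homology with applications, I}, Geom. Funct. Anal. \textbf{9} (1999).

\end{thebibliography}

\end{document}
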